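\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\D}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\centerline{\Large\bf Rigidity estimates for conformal maps between closed manifolds}
\vspace{0.6cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\footnotesize
We prove a sharp stability estimate for the conformal group of a closed oriented Riemannian manifold of dimension $n\geq3$: the excess of $n$-energy of a self-map of degree one controls linearly the $n$-th power of its $W^{1,n}$-distance from a conformal diffeomorphism. Such an estimate was known for the round sphere. More generally, we settle the stability problem for maps of degree one between any two closed oriented $n$-manifolds, and in every positive degree when the target is not conformally covered by the sphere. When the target is $\Sn$ and the domain is not conformally round, there are no minimizers. In that case the excess controls both the distance from a single bubble and the scale of the bubble, at an optimal rate that involves the Weyl tensor at the concentration point.
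\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is concerned with the stability of conformal maps between closed manifolds, in the energy space. Throughout, $n\geq3$, and $(M,g)$ and $N$ are smooth, closed, connected, oriented Riemannian $n$-manifolds, with $N$ isometrically embedded in some $\R^L$. For a linear map $A$ between oriented Euclidean $n$-spaces we set
\[
e(A):=\Big(\frac{|A|^2}{n}\Big)^{\frac n2},\qquad F(A):=e(A)-\det A\geq 0\,.
\]
The function $F$ vanishes exactly on the nonnegative multiples of orientation-preserving isometries. The \textit{conformal deficit} of a map $u\in W^{1,n}(M;N)$ is
\begin{equation}\label{deficit}
\delta(u):=\int_M F(du)=\int_M e(du)-|N|\deg u\,,
\end{equation}
i.e., the amount by which its $n$-energy exceeds the topological lower bound. Maps of zero deficit are described by the following form of the theorem of {\sc J.~Liouville} (see \cite{GHP} for the continuity of such maps, and \cite{LS} and the references therein for the rest).

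\begin{theorem}[\textbf{Liouville's Theorem on manifolds}]\label{liouville}
Let $\Omega$ be a connected oriented smooth Riemannian $n$-manifold, and let $u\in W^{1,n}_{\loc}(\Omega;N)$ satisfy $F(du)=0$ a.e. Then $u$ is either constant or a smooth, orientation-preserving, conformal local diffeomorphism. In the latter case, if $\Omega$ is closed, $u$ is a covering map.
\end{theorem}

We denote by $\mathcal C_d(M;N)$ the set of orientation-preserving conformal coverings of degree $d$. The stability problem asks whether, and at which rate, $\delta(u)$ controls the distance of $u$ from this set.

On domains of $\R^n$ this question goes back to {\sc Yu.G.~Reshetnyak} \cite{Res}, see also \cite{FZ}, \cite{Zha}. For maps of degree one from the round sphere to itself, the sharp estimate was found in dimension two by {\sc A.~Bernand-Mantel, C.B.~Muratov} and {\sc T.M.~Simon} \cite{BMS} (see also \cite{HZ}, \cite{Top}). In all dimensions it is due to {\sc A.~Guerra, X.~Lamy} and {\sc K.~Zemas} \cite{GLZ}, and reads
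\begin{equation}\label{GLZ}
\inf_{\phi\in\mathcal C_1(\Sn;\Sn)}\int_{\Sn}|du-d\phi|^n\leq C_n\,\delta(u)\,.
\end{equation}
For isometries, the rigidity estimate of {\sc G.~Friesecke, R.D.~James} and {\sc S.~Müller} \cite{FJM} was extended to self-maps of any closed oriented manifold by {\sc S.~Conti, G.~Dolzmann} and {\sc S.~Müller} \cite{CDM}. To our knowledge, the conformal problem has remained open for closed manifolds of dimension $n\geq3$ other than the sphere.

Unlike almost isometric maps, almost conformal ones may \textit{concentrate}. Our first result says that this is the only obstruction to stability.

\begin{theorem}\label{thmA}
Let $d\geq1$, and suppose that $\mathcal C_k(\Sn;N)=\emptyset$ for $1\leq k\leq d$. There exists $C=C(M,N,d)>0$ such that the following holds for every $u\in W^{1,n}(M;N)$ of degree $d$.
\begin{itemize}
\item[$(i)$] If $\mathcal C_d(M;N)=\emptyset$, then $\delta(u)\geq 1/C$.
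\item[$(ii)$] Otherwise, there exists $\phi\in\mathcal C_d(M;N)$ such that
\begin{equation}\label{estA}
\int_M\Big(|u-\phi|^2+|du-d\phi|^2+|du-d\phi|^n\Big)\leq C\,\delta(u)\,.
\end{equation}
\end{itemize}
\end{theorem}

The hypothesis holds for every $d$ if $N$ is not conformally covered by $\Sn$. For $d=1$ it only says that $N$ is not \textit{conformally round}, i.e., not conformally diffeomorphic to $\Sn$. We thus obtain a quantitative form of the theorem of {\sc J.~Lelong-Ferrand} and {\sc M.~Obata} \cite{LF}, \cite{Oba} on the compactness of the conformal group.

\begin{corollary}\label{corA}
If $M$ is not conformally round, then for every $u\in W^{1,n}(M;M)$ of degree one there exists a conformal diffeomorphism $\phi$ of $M$ for which \eqref{estA} holds, with $C=C(M)$.
\end{corollary}

A conformal change of the metric of $N$ alters $\delta$ by a bounded factor. In view of \eqref{GLZ} and Theorem \ref{thmA}, what is left in degree one is therefore the case in which $N=\Sn$ and $M$ is not conformally round. Here the infimum of $\delta$ is zero but is not attained, so the conformal maps have to be replaced by \textit{bubbles}. The analogous problem for surfaces of positive genus was recently treated by {\sc M.~Rupflin} and {\sc S.~Woodward} \cite{RW}. A new feature in higher dimensions is that the domain need not be locally conformally flat.

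To each oriented orthonormal frame $p$ at a point $a\in M$ we associate in Lemma \ref{charts} a chart $\psi_p\colon B_3\to M$ centered at $a$. In this chart, $g$ is conformal to $\exp(h)$, with $h$ symmetric and trace-free, and
\begin{equation}\label{normalform}
h(x)=\sum_{2\leq k\leq n/2}h_k(x)+\mathcal O\big(|x|^{\lfloor n/2\rfloor+1}\big)\,.
\end{equation}
Here $h_k$ is a homogeneous polynomial of degree $k$, from which the part that can be removed by a change of coordinates has been subtracted. Its norm $\|h_k\|$ depends only on $a$, and for $n\geq4$ one has $\|h_2\|\sim|\mathrm{Weyl}(a)|$. With the convention that $h_{n/2}=0$ for odd $n$, we set for $\lambda\in(0,\frac12]$,
\begin{equation}\label{Lambda}
\Lambda(p,\lambda):=\lambda^n+\sum_{2\leq k<n/2}\|h_k\|^2\lambda^{2k}+\|h_{n/2}\|^2\lambda^n\log\frac1\lambda\,.
\end{equation}
Fix a point $P\in\Sn$, and let $\sigma\colon\R^n\to\Sn\setminus\{-P\}$ be an orientation-preserving inverse stereographic projection with $\sigma(0)=P$. Let $\iota(x):=(-x_1,x_2,\dots,x_n)/|x|^2$, and fix $\chi\in C_c^\infty(B_2;[0,1])$ with $\chi=1$ in $B_1$. The bubble $U_{p,\lambda}\colon M\to\Sn$ is the smooth map of degree one given by
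\begin{equation}\label{bubble}
U_{p,\lambda}(\psi_p(x)):=\sigma\big(\lambda\chi(x)\iota(x)\big)\ \text{ for }x\in B_2\setminus\{0\}\,,\qquad U_{p,\lambda}:=P\ \text{ outside }\psi_p(B_2)\,,
\end{equation}
and $U_{p,\lambda}(a):=-P$. Our second main result is the following.

\begin{theorem}\label{thmB}
Suppose that $M$ is not conformally round. There exists $C=C(M)>0$ such that for every $u\in W^{1,n}(M;\Sn)$ of degree one there exist a frame $p$, a scale $\lambda\in(0,\frac12]$ and $R\in SO(n+1)$ for which $U:=RU_{p,\lambda}$ satisfies
\begin{equation}\label{estB}
\Lambda(p,\lambda)+\int_M\Big(|dU|^{n-2}|du-dU|^2+|du-dU|^n\Big)\leq C\,\delta(u)\,.
\end{equation}
\end{theorem}

The bound on the scale is optimal, since $\delta(U_{p,\lambda})\lesssim\Lambda(p,\lambda)$ for all $p$ and $\lambda$ (Lemma \ref{bubbledeficit}). It gives $\lambda^n\lesssim\delta(u)$ in every dimension, and in addition
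\[
|\mathrm{Weyl}(a)|^2\lambda^4\log\tfrac1\lambda\lesssim\delta(u)\quad\text{if } n=4\,,\qquad |\mathrm{Weyl}(a)|^2\lambda^4\lesssim\delta(u)\quad\text{if } n\geq5\,.
\]
Since the energy of $U$ outside the geodesic ball $B_r(a)$ is at most $C(\lambda/r)^n$, we deduce a statement that does not mention bubbles at all.

\begin{corollary}\label{corB}
If $M$ is not conformally round, then for every $u\in W^{1,n}(M;\Sn)$ of degree one there exists $a\in M$ such that
\[
\int_{M\setminus B_r(a)}|du|^n\leq C(M)\,r^{-n}\,\delta(u)\qquad\text{for all }r\in(0,1]\,.
\]
If $n\geq5$ and the Weyl tensor of $M$ vanishes nowhere, the right hand side can be replaced by $C(M)\big(\delta(u)+r^{-n}\delta(u)^{n/4}\big)$.
\end{corollary}

\begin{remark}
We do not treat the case in which $d\geq2$ and $N$ is conformally covered by $\Sn$ with at most $d$ sheets. Several bubbles may then appear and interact.
\end{remark}

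Both proofs follow a well known scheme (cf.~\cite{BE}, and \cite{LZ}, \cite{GLZ} for the conformal group): a reduction by compactness, a linearization, and the removal of the kernel through a choice of parameters. To implement it we use the two expressions in \eqref{deficit} for different purposes. The second one is a convex functional minus a constant, and gives coercivity up to a term of order zero. The first one has a nonnegative integrand, and identifies the weak limits of the normalized perturbations. No second order expansion of the energy is needed.

For Theorem \ref{thmB} the main point is to show that no perturbation of a bubble can cancel the bubble's own deficit. The three kinds of terms in \eqref{Lambda} are detected at three different scales: those with $k<n/2$ on the bubble, the logarithmic one on the neck, and $\lambda^n$ on the manifold itself. This division, and the use of a normal form for the metric, are familiar from the Yamabe problem (cf.~\cite{LP}, \cite{Bre}). The role played there by the positive mass theorem is played here by Theorem \ref{liouville}.

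The paper is organized as follows. Section \ref{sec:not} fixes the notation. In Section \ref{sec:A} we prove Theorem \ref{thmA}, stating the auxiliary results in the generality required later. Section \ref{sec:B} contains the proof of Theorem \ref{thmB}. The charts $\psi_p$ are constructed in Appendix \ref{app:charts}, and some elementary inequalities are collected in Appendix \ref{app:ineq}.

\section{Notation}\label{sec:not}

\begin{tabbing}\hspace*{3.3cm}\=\kill
$B_r$, $B_r(a)$ \> the ball of radius $r$ about $0\in\R^n$, about a point $a$ respectively\\
$A^t$, $|A|$, $A:B$ \> the adjoint, the Hilbert--Schmidt norm and the corresponding inner product\\
$F_0(A)$ \> $e(A)-\sqrt{\det(A^tA)}$, for $A$ with values in $\R^L$; note that $0\leq F_0(du)\leq F(du)$\\
$T^\circ$ \> the trace-free part of a symmetric $2$-tensor $T$\\
$\D V$ \> $(\mathcal L_Vg)^\circ$, for a vector field $V$; in $\R^n$, $\D V=(\nabla V+\nabla V^t)^\circ$\\
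$\mathcal S_k$, $\|\cdot\|$ \> the trace-free symmetric matrices whose entries are homogeneous polynomials\\
\> of degree $k$ on $\R^n$, with the norm of $L^2(\partial B_1)$\\
$\mathcal Z_k$ \> the orthogonal complement in $\mathcal S_k$ of the tensors $\D V$, where $V$ is a\\
\> homogeneous polynomial vector field of degree $k+1$\\
$|N|$, $\Pi$, $\mathrm{II}$ \> the volume of $N$, the nearest point projection onto it, its second fundamental form\\
$\deg u$ \> $|N|^{-1}\int_M\det du$, an integer for every $u\in W^{1,n}(M;N)$ (cf.~\cite{BN})\\
$\pi$ \> $\sigma\circ\iota\colon\R^n\to\Sn\setminus\{P\}$, so that $U_{p,\lambda}(\psi_p(x))=\pi(x/\lambda)$ for $x\in B_1$\\
$\rho_\lambda(x)$ \> $\lambda/(\lambda^2+|x|^2)$\\
$Q_U(v)$ \> $\int_M\big(|dU|^{n-2}|dv|^2+|dv|^n\big)$\\
$\lesssim$, $\sim$ \> inequality, comparability up to constants that depend only on the fixed data.
\end{tabbing}
The quantities $\delta(u)$, $Q_U(v)$ and $\int_M|dU|^n|v|^2$ depend only on the conformal class of $g$. Solutions of $\D V=0$ are called \textit{conformal Killing fields}. We use three classical facts about them.
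\begin{itemize}
\item Since $\D^*\D$ is elliptic, $V$ is smooth whenever $\D V$ is.
\item On a connected open subset of $\R^n$, the conformal Killing fields are polynomials of degree at most two, and form a space of dimension $\frac12(n+1)(n+2)$.
\item The conformal diffeomorphisms of $M$ form a Lie group acting smoothly on $M$, whose Lie algebra consists of the conformal Killing fields (cf.~\cite{Kob}).
\end{itemize}

\section{The case without concentration: Proof of Theorem \ref{thmA}}\label{sec:A}

We first explain why the estimate is optimal.

\begin{remark}\label{optimal}
In \eqref{estA}, $\delta(u)$ cannot be replaced by $o(\delta(u))$ for either of the two gradient terms. Indeed, for any conformal $\phi'$, the quantity $|du-d\phi'|$ is pointwise at least the distance of $du$ from the linear conformal maps into $\R^L$. Fix $\phi\in\mathcal C_d(M;N)$.

$(i)$ Let $u$ be the composition of $\phi$ with the time-$t$ flow of a smooth field $V$ with $\D V\not\equiv0$. Then $\delta(u)\lesssim t^2$, while $\int_M|du-d\phi'|^2\gtrsim t^2$ for small $t$.

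$(ii)$ In normal coordinates, let $u(x):=\phi(x+r\zeta(x/r))$, where $\zeta\in C_c^\infty(B_1;\R^n)$ is fixed, nonzero and $C^1$-small. Then $\delta(u)\lesssim r^n$, while $\int_M|du-d\phi'|^n\gtrsim r^n$ for small $r$.
\end{remark}

\subsection{Reduction to maps $W^{1,n}$-close to a conformal covering}

The results of this subsection belong to the standard bubbling analysis of conformally invariant energies (cf.~\cite{DK}). For almost conformal maps they have short proofs, which we include.

\begin{lemma}\label{quantization}
Let $(\Omega,g_0)$ be $(M,g)$ or Euclidean $\R^n$. Let $g_j$ be metrics on open sets $\Omega_j$ exhausting $\Omega$, with $g_j\to g_0$ in $C^\infty_{\loc}$. Suppose that the maps $u_j\in W^{1,n}(\Omega_j;N)$ satisfy, with respect to $g_j$,
\[
\sup_j\int_{\Omega_j}e(du_j)<\infty\,,\qquad\int_{\Omega_j}F(du_j)\to0\,.
\]
Then, along a subsequence, $u_j\rightharpoonup u$ in $W^{1,n}_{\loc}$, where $F(du)=0$ a.e., and
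\[
e(du_j)\,dv_{g_j}\overset{*}{\rightharpoonup}e(du)\,dv_{g_0}+\theta\,,
\]
where $\theta$ is a finite sum of atoms, each of mass at least $|N|$. If $\theta=0$, then $u_j\to u$ strongly in $W^{1,n}_{\loc}$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $u_j\to u$ weakly in $W^{1,n}_{\loc}$ and a.e., and $e(du_j)\,dv_{g_j}\overset{*}{\rightharpoonup}\mu$. By assumption, the measures $\det du_j\,dv_{g_j}$ have the same limit. By lower semicontinuity,
\begin{equation}\label{thetapos}
\theta:=\mu-\det du\,dv_{g_0}\geq F(du)\,dv_{g_0}\geq0\,.
\end{equation}
Fix $x\in\Omega$. For a.e.~small $r$, the ball $B:=B_r(x)$ satisfies $\mu(\partial B)=0$, and by Fatou's lemma the traces of $u_j$ are bounded in $W^{1,n}(\partial B)$ along a further subsequence. Since $\partial B$ has dimension $n-1$, these traces converge uniformly to that of $u$.

Define a map on $\partial(B\times[0,1])$ as $u_j$ on $B\times\{1\}$, as $u$ on $B\times\{0\}$, and as $\Pi(tu_j+(1-t)u)$ on $\partial B\times[0,1]$. This is a $W^{1,n}$-map on a bi-Lipschitz copy of $\Sn$, so the integral of its Jacobian lies in $|N|\mathbb Z$. The lateral part contributes at most
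\[
C\|u_j-u\|_{L^\infty(\partial B)}\int_{\partial B}\big(|du_j|+|du|\big)^{n-1}\longrightarrow0\,.
\]
Hence $\theta(B_r(x))\in|N|\mathbb Z$ for a.e.~small $r$. Letting $r\to0$, we find that $\theta(\{x\})\in|N|\mathbb Z$, and that $\theta$ vanishes in a punctured neighbourhood of $x$. Since $\theta$ has finite mass, it is a finite sum of atoms of mass at least $|N|$. Then \eqref{thetapos} forces $F(du)=0$ a.e. If $\theta=0$, the local energies converge, and strong convergence follows from the uniform convexity of $L^n$.
\end{proof}

\begin{proposition}\label{alternative}
Let $u_j\in W^{1,n}(M;N)$ have degree $d\geq1$, and suppose that $\delta(u_j)\to0$. Along a subsequence, one of the following holds.
\begin{itemize}
\item[$(a)$] $u_j\to\phi$ strongly in $W^{1,n}(M;N)$, for some $\phi\in\mathcal C_d(M;N)$.
\item[$(b)$] There exist frames $p_j$, scales $\lambda_j\to0$ and $\phi\in\mathcal C_k(\Sn;N)$ with $1\leq k\leq d$, such that $u_j(\psi_{p_j}(\lambda_j\,\cdot))\to\phi\circ\pi$ strongly in $W^{1,n}_{\loc}(\R^n;N)$.
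\end{itemize}
\end{proposition}

\begin{proof}
The energies converge to $d|N|$, so Lemma \ref{quantization} applies on $M$. If $\theta=0$, the limit has degree $d$, and $(a)$ follows from Theorem \ref{liouville}. If $\theta\neq0$, choose $\lambda_j>0$ and $a_j\in M$ with
\[
\int_{B_{\lambda_j}(a_j)}e(du_j)=\max_{x\in M}\int_{B_{\lambda_j}(x)}e(du_j)=\frac{|N|}2\,.
\]
Since $\theta$ has an atom of mass at least $|N|$, we have $\lambda_j\to0$. Take frames $p_j$ at $a_j$, and apply Lemma \ref{quantization} on $\R^n$ to the maps $u_j(\psi_{p_j}(\lambda_j\,\cdot))$ and the rescaled metrics. The limit of the energy measures gives mass at most $|N|/2$ to each point, and at least $|N|/2$ to $\overline{B_1}$. The convergence is therefore strong in $W^{1,n}_{\loc}$, and the limit is nonconstant, with zero deficit and with energy at most $d|N|$. Since points are removable for $W^{1,n}$, it has the form $\phi\circ\pi$ with $\phi\in W^{1,n}(\Sn;N)$. Theorem \ref{liouville} now gives $(b)$.
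\end{proof}

\subsection{Linearization of the problem}

The next lemma is an inequality of G\aa rding type. The reference map in it is not required to be conformal.

\begin{lemma}\label{garding}
Let $U\in C^\infty(M;N)$ and $u\in W^{1,n}(M;N)$ have the same degree, and set $v:=u-U$. Then, with a constant depending only on $N$,
\begin{equation}\label{G}
Q_U(v)\lesssim\delta(u)+\delta(U)+\int_M|dU|^n|v|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{convex} and \eqref{deficit},
\begin{equation}\label{G1}
c\,Q_U(v)\leq\delta(u)-\delta(U)-\int_MDe(dU):dv\,.
\end{equation}
We write $De(dU)=DF(dU)+\operatorname{cof}dU$, all three being linear maps from $T_xM$ to $T_{U(x)}N\subset\R^L$. By \eqref{gradF} and the Cauchy--Schwarz inequality,
\begin{equation}\label{G2}
\Big|\int_MDF(dU):dv\Big|\lesssim\delta(U)^{\frac12}Q_U(v)^{\frac12}\,.
\end{equation}
Split $v=v^\top+v^\perp$ into its parts tangent and normal to $N$ at $U$. For a smooth tangent field $Y$ along $U$, differentiating the constant function $t\mapsto\deg\Pi(U+tY)$ gives $\int_M\operatorname{cof}dU:dY=0$. By density, this also holds for $Y=v^\top$. For the normal part, in an orthonormal frame $\{e_i\}$ of $T_xM$,
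\[
\operatorname{cof}dU:d(v^\perp)=-\sum_{i=1}^n\big\langle\mathrm{II}\big(dU\,e_i,\operatorname{cof}dU\,e_i\big),v^\perp\big\rangle\,.
\]
Since $u$ and $U$ both take values in the compact manifold $N$, we have
\begin{equation}\label{normalpart}
|v^\perp|\lesssim|v|^2\,.
\end{equation}
Thus $|\int_M\operatorname{cof}dU:dv|\lesssim\int_M|dU|^n|v|^2$. Together with \eqref{G1}, \eqref{G2} and Young's inequality, this yields \eqref{G}.
\end{proof}

Next, we identify the weak limits of normalized perturbations.

\begin{lemma}\label{linearization}
Let $(\Omega,g_0)$ be a Riemannian $n$-manifold, and let $\tau_j\to0^+$. Suppose that:
\begin{itemize}
\item[$(i)$] $g_j=g_0+\tau_jH_j$, where $H_j\to H$ locally uniformly and $H$ is trace-free;
\item[$(ii)$] $\Phi_j,\Phi\colon\Omega\to\R^L$ are smooth $g_0$-conformal immersions, and $\Phi_j\to\Phi$ in $C^1_{\loc}$;
\item[$(iii)$] $w_j\rightharpoonup w$ in $W^{1,2}_{\loc}(\Omega;\R^L)$ and, with respect to $g_j$, $\int_KF_0(d\Phi_j+\tau_jdw_j)=o(\tau_j^2)$ for every compact $K\subset\Omega$;
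\item[$(iv)$] $w=d\Phi(V)+w'$, where $V$ is a vector field of class $W^{1,2}_{\loc}$ and $d\Phi^tdw'=0$.
\end{itemize}
Then $\D V=H$.
\end{lemma}

\begin{proof}
Apply \eqref{pointwise}, with respect to $g_j$, to $A:=d\Phi_j$ and $B:=\tau_jdw_j$. On a compact set $K$ we have $|A|\sim1$. By $(iii)$, the right hand side of \eqref{pointwise} is therefore $o(\tau_j)$ in $L^1(K)$.

As symmetric tensors, $d\Phi_j^td\Phi_j=\kappa_j^2g_0$, where $\kappa_j\to\kappa>0$ uniformly on $K$. The trace-free part of this tensor with respect to $g_j$ is $-\tau_j\kappa^2H+o(\tau_j)$. Dividing by $\tau_j$ and passing to the weak limit, we obtain
\[
\big(d\Phi^tdw+dw^td\Phi\big)^\circ=\kappa^2H\,.
\]
By $(iv)$, the tensor in parentheses equals $\mathcal L_V(\kappa^2g_0)$, whose trace-free part is $\kappa^2\D V$.
\end{proof}

\subsection{Proof of the local version of Theorem \ref{thmA}}

Let us denote by $\Delta(u,\phi)$ the left hand side of \eqref{estA}.

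\begin{proposition}\label{local}
Let $\phi\in\mathcal C_d(M;N)$. There exist $\vartheta,C>0$ such that every $u\in W^{1,n}(M;N)$ of degree $d$ with $\|u-\phi\|_{W^{1,n}}\leq\vartheta$ satisfies $\Delta(u,\phi')\leq C\delta(u)$ for some $\phi'\in\mathcal C_d(M;N)$.
\end{proposition}

\begin{proof}
Otherwise, there exist maps $u_j\to\phi$ in $W^{1,n}$, of degree $d$, such that
\begin{equation}\label{contraA}
\Delta(u_j,\phi')>j\,\delta(u_j)\qquad\text{for all }\phi'\in\mathcal C_d(M;N)\,.
\end{equation}
Let $\mathcal U$ be a compact connected neighbourhood of the identity in the conformal group of $M$, containing no other deck transformation of $\phi$. Let $\gamma_j$ minimize $\|u_j-\phi\circ\gamma\|_{L^2}$ among $\gamma\in\mathcal U$, and set
\[
\phi_j:=\phi\circ\gamma_j\,,\qquad v_j:=u_j-\phi_j\,,\qquad\tau_j:=\|v_j\|_{L^2}\,.
\]
Then $\tau_j\to0$, so that $\gamma_j\to\mathrm{id}_M$ and $\phi_j\to\phi$ smoothly. Also, $\tau_j>0$ by \eqref{contraA}. For large $j$ the minimum is attained in the interior of $\mathcal U$, whence
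\begin{equation}\label{orthA}
\int_M\langle v_j,d\phi_j(K)\rangle=0\qquad\text{for every conformal Killing field $K$ on }M\,.
\end{equation}
Since $|d\phi_j|\sim1$ and $\delta(\phi_j)=0$, Lemma \ref{garding} gives $\Delta(u_j,\phi_j)\lesssim\delta(u_j)+\tau_j^2$. In view of \eqref{contraA},
\[
\Delta(u_j,\phi_j)\lesssim\tau_j^2\qquad\text{and}\qquad\delta(u_j)=o(\tau_j^2)\,.
\]
Along a subsequence, $w_j:=v_j/\tau_j$ thus converges weakly in $W^{1,2}$ and strongly in $L^2$ to some $w$ with $\|w\|_{L^2}=1$. By \eqref{normalpart}, the normal part of $w_j$ tends to zero in $L^1$, so $w=d\phi(V)$ for a vector field $V$ on $M$. Lemma \ref{linearization}, with $H_j=0$, shows that $V$ is a conformal Killing field. Taking $K=V$ in \eqref{orthA}, dividing by $\tau_j$ and passing to the limit, we get $\|w\|_{L^2}=0$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmA}]
The hypothesis excludes case $(b)$ of Proposition \ref{alternative}. If $\mathcal C_d(M;N)=\emptyset$, case $(a)$ is excluded as well, and this proves $(i)$. If $(ii)$ failed, there would exist maps $u_j$ of degree $d$ satisfying \eqref{contraA}. For a fixed $\phi'$ we have $\Delta(u_j,\phi')\lesssim1+\delta(u_j)$, so $\delta(u_j)\to0$. A subsequence then converges strongly to some $\phi\in\mathcal C_d(M;N)$, and \eqref{contraA} contradicts Proposition \ref{local}.
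\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

In this section $N=\Sn$, and $M$ is not conformally round. Maps on $\psi_p(B_3)$ are identified with maps on $B_3$. There we use the metric $\exp(h)$, which is uniformly equivalent to the Euclidean one.

\begin{lemma}\label{bubbledeficit}
For every frame $p$ and every $\lambda\in(0,\frac12]$, one has $\delta(U_{p,\lambda})\lesssim\Lambda(p,\lambda)$.
\end{lemma}

\begin{proof}
Outside $B_1$ we have $|dU_{p,\lambda}|\lesssim\lambda$, so this region contributes at most $C\lambda^n$. In $B_1$ the bubble is orientation-preserving and conformal for the Euclidean metric, with $|dU_{p,\lambda}|\sim\rho_\lambda$. By \eqref{amgm}, $F(dU_{p,\lambda})\lesssim\rho_\lambda^n|h|^2$ there. The claim follows from \eqref{normalform}, because $\int_{B_1}\rho_\lambda^n|x|^{2k}$ is comparable to $\lambda^{2k}$ if $k<n/2$, to $\lambda^n\log\frac1\lambda$ if $k=n/2$, and to $\lambda^n$ if $k>n/2$.
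\end{proof}

\subsection{Reduction to maps close to a bubble and choice of the parameters}

Suppose that Theorem \ref{thmB} is false. Then there exist maps $u_j$ of degree one such that
\begin{equation}\label{contraB}
\Lambda(p,\lambda)+Q_{RU_{p,\lambda}}\big(u_j-RU_{p,\lambda}\big)>j\,\delta(u_j)\qquad\text{for all }p,\ \lambda,\ R\,.
\end{equation}
For fixed parameters the left hand side is at most $C(1+\delta(u_j))$, so $\delta(u_j)\to0$. From now on we pass to subsequences without relabeling. Note that \eqref{contraB} is preserved if $u_j$ is composed with a rotation of $\Sn$.

\begin{lemma}\label{parameters}
After composing the maps $u_j$ with rotations, one can find frames $p_j$ and scales $\lambda_j\to0$ such that $\hat u_j:=u_j(\psi_{p_j}(\lambda_j\,\cdot))$ converges to $\pi$ in $W^{1,n}_{\loc}(\R^n;\Sn)$, and
\begin{equation}\label{orthB}
\int_{\R^n}\langle\hat u_j-\pi,Z_{j,i}\rangle=0\qquad\text{for }i=1,\dots,\tfrac12(n+1)(n+2)\,.
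\end{equation}
Here the fields $Z_{j,i}$ are supported in a fixed ball and converge uniformly to $\eta\,d\pi(K_i)$, where $\{K_i\}$ is a basis of the conformal Killing fields of $\R^n$, and $\eta\in C_c^\infty(\R^n)$ is nonnegative and not identically zero.
\end{lemma}

\begin{proof}
Since $\mathcal C_1(M;\Sn)=\emptyset$, we are in case $(b)$ of Proposition \ref{alternative}. It provides preliminary frames $p_j$ and scales $\lambda_j$ for which $\hat u_j\to\phi\circ\pi$, with $\phi$ an orientation-preserving Möbius transformation. For $\xi=(y,t,R)\in\R^n\times(0,\infty)\times SO(n+1)$, set
\[
\Phi_\xi(x):=R\,\pi\Big(\frac{x-y}t\Big)\,.
\]
A Möbius transformation of $\R^n\cup\{\infty\}$ that fixes $\infty$ is a similarity. Hence $\phi\circ\pi=\Phi_{\xi_0}$ for some $\xi_0=(y_0,t_0,R_0)$. The restriction of $\Phi_\xi$ to any open set determines $\xi$, as one sees by looking first at $|d\Phi_\xi|$.

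Let $p_j(y)$ be the frame at $\psi_{p_j}(\lambda_jy)$ obtained from the coordinate vectors of $\psi_{p_j}$ by the Gram--Schmidt process. Since the charts depend smoothly on the frame,
\[
T_j(y,x):=\lambda_j^{-1}\,\psi_{p_j(y)}^{-1}\big(\psi_{p_j}(\lambda_jx)\big)\longrightarrow x-y\qquad\text{in }C^\infty_{\loc}(\R^n\times\R^n)\,.
\]
Consequently, the maps
\[
\Phi_{j,\xi}(x):=R\,U_{p_j(y),t\lambda_j}\big(\psi_{p_j}(\lambda_jx)\big)=R\,\pi\big(T_j(y,x)/t\big)
\]
converge to $\Phi_\xi(x)$, locally smoothly in $(\xi,x)$. Fix a nonnegative $\eta_0\in C_c^\infty(\R^n)\setminus\{0\}$, and let $\xi_j=(y_j,t_j,R_j)$ minimize $\int\eta_0|\hat u_j-\Phi_{j,\xi}|^2$ over a fixed compact neighbourhood of $\xi_0$. The minima tend to zero, so $\xi_j\to\xi_0$, and for large $j$,
\[
\int_{\R^n}\eta_0\,\big\langle\hat u_j-\Phi_{j,\xi_j},\partial_\xi\Phi_{j,\xi}|_{\xi=\xi_j}\big\rangle=0\,.
\]
Now replace $(p_j,\lambda_j,u_j)$ by $(p_j(y_j),t_j\lambda_j,R_j^tu_j)$, and pass to the variable $T_j(y_j,x)/t_j$. We obtain $\hat u_j\to\pi$ and \eqref{orthB}. Up to constant factors, the limits of the fields $Z_{j,i}$ are the products of $\eta:=\eta_0(y_0+t_0\,\cdot)$ with
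\[
\partial_1\pi,\ \dots,\ \partial_n\pi,\qquad d\pi(x),\qquad S\pi\,,
\]
where $S$ runs over a basis of the skew-symmetric matrices. Each of these has the form $d\pi(K)$, with $K$ a conformal Killing field. They are linearly independent, because no nonzero field $b+sx$ is a Killing field of the round metric $4(1+|x|^2)^{-2}dx^2$. As their number is $\frac12(n+1)(n+2)$, the fields $K$ form a basis.
\end{proof}

With these parameters, let us set $U_j:=U_{p_j,\lambda_j}$, $v_j:=u_j-U_j$, $\hat v_j:=\hat u_j-\pi$, $\Lambda_j:=\Lambda(p_j,\lambda_j)$, and
\[
\varepsilon_j^2:=\Lambda_j+Q_{U_j}(v_j)+\int_{B_1}|\hat v_j|^2\,.
\]
We write $h^j$ and $h^j_k$ for the tensors in \eqref{normalform} that correspond to $p_j$, and abbreviate
\[
b_j:=\|h^j_{n/2}\|\,,\qquad\ell_j:=\log(1/\lambda_j)\,.
\]
By \eqref{contraB},
\begin{equation}\label{smalldeficit}
\delta(u_j)=o(\varepsilon_j^2)\,.
\end{equation}
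Since $|v_j|\leq2$, and $|dU_j|\lesssim\lambda_j$ outside $B_1$, Lemmata \ref{garding} and \ref{bubbledeficit} give
\begin{equation}\label{GB}
Q_{U_j}(v_j)\lesssim\delta(u_j)+\Lambda_j+\int_{B_1}\rho_{\lambda_j}^n|v_j|^2\,.
\end{equation}
The last integral equals $\int_{B_{1/\lambda_j}}\rho_1^n|\hat v_j|^2$, which tends to zero by dominated convergence. Hence $\varepsilon_j\to0$. Finally, the Hardy inequality \eqref{hardy} yields
\begin{equation}\label{hardyj}
\int_{B_1\setminus B_{\lambda_j}}\lambda_j^{n-2}|x|^{2-2n}|v_j|^2\lesssim\varepsilon_j^2\,.
\end{equation}

\subsection{Analysis at the scale of the bubble}

\begin{lemma}\label{step1}
For large $j$, one has $\varepsilon_j^2\lesssim\lambda_j^n\big(1+b_j^2\ell_j\big)$.
\end{lemma}

\begin{proof}
By the definition of $\varepsilon_j$, the maps $w_j:=\hat v_j/\varepsilon_j$ are bounded in $W^{1,2}_{\loc}(\R^n)$. We may assume that they converge to some $w$, weakly in $W^{1,2}_{\loc}$ and strongly in $L^2_{\loc}$. By \eqref{normalpart}, $w=d\pi(V)$ for a vector field $V$ on $\R^n$.

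The maps $\hat u_j$ are almost conformal for the metrics $\exp(h^j(\lambda_j\,\cdot))$. By \eqref{Lambda},
\[
\lambda_j^k\|h^j_k\|\leq\varepsilon_j\ \text{ for }k<\tfrac n2\,,\qquad\lambda_j^{n/2}b_j\leq\varepsilon_j\ell_j^{-1/2}\,,\qquad\lambda_j^{\lfloor n/2\rfloor+1}=o(\varepsilon_j)\,.
\]
In view of \eqref{normalform}, we may thus assume that, locally uniformly in $\R^n$,
\[
\frac{h^j(\lambda_j\,\cdot)}{\varepsilon_j}\longrightarrow\sum_{2\leq k<n/2}H_k\,,\qquad\text{where }H_k:=\lim_{j\to\infty}\frac{\lambda_j^kh^j_k}{\varepsilon_j}\in\mathcal Z_k\,.
\]
By \eqref{smalldeficit}, Lemma \ref{linearization} applies on every ball, with $\Phi_j=\pi$ and $\tau_j=\varepsilon_j$. It gives $\D V=\sum_kH_k$. In particular, $V$ is smooth, and $H_k=\D V_{k+1}$, where $V_{k+1}$ is the term of degree $k+1$ in the Taylor expansion of $V$ at the origin. Since $H_k\in\mathcal Z_k$, every $H_k$ vanishes, i.e.,
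\begin{equation}\label{Lambdasmall}
\Lambda_j=\lambda_j^n\big(1+b_j^2\ell_j\big)+o(\varepsilon_j^2)\,.
\end{equation}
It also follows that $V$ is a conformal Killing field. Dividing \eqref{orthB} by $\varepsilon_j$ and passing to the limit, we get $\int\eta\,|d\pi(V)|^2=0$. As $V$ is a polynomial, $V=0$. Hence $w_j\to0$ in $L^2_{\loc}$.

For $|x|\geq T\lambda_j$, where $T\geq1$, we have $\rho_{\lambda_j}^n\leq T^{-2}\lambda_j^{n-2}|x|^{2-2n}$. Therefore, by \eqref{hardyj},
\[
\limsup_{j\to\infty}\frac1{\varepsilon_j^2}\int_{B_1}\rho_{\lambda_j}^n|v_j|^2\leq\limsup_{j\to\infty}\int_{B_T}\rho_1^n|w_j|^2+\frac C{T^2}=\frac C{T^2}\,.
\]
Since $T$ is arbitrary, the last term in \eqref{GB} is $o(\varepsilon_j^2)$, and so is $\int_{B_1}|\hat v_j|^2$. Combining this with \eqref{smalldeficit}, \eqref{GB} and \eqref{Lambdasmall}, we arrive at $\varepsilon_j^2\lesssim\lambda_j^n(1+b_j^2\ell_j)+o(\varepsilon_j^2)$.
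\end{proof}

\subsection{Analysis on the neck}

\begin{lemma}\label{step2}
The sequence $b_j^2\ell_j$ is bounded.
\end{lemma}

\begin{proof}
There is nothing to prove if $n$ is odd. Let $n$ be even, and suppose that $b_j^2\ell_j\to\infty$ along a subsequence. By Lemma \ref{step1},
\begin{equation}\label{epsneck}
\varepsilon_j^2\lesssim\lambda_j^nb_j^2\ell_j\,.
\end{equation}
The number of dyadic annuli $A_r:=B_{2r}\setminus\overline{B_r}$ with $\lambda_j^{1/2}\leq r\leq\lambda_j^{1/4}$ is comparable to $\ell_j$. By \eqref{smalldeficit} and \eqref{epsneck}, one of them, say $A_{r_j}$, satisfies both
\begin{equation}\label{goodannulus}
\int_{A_{r_j}}|dU_j|^{n-2}|dv_j|^2\lesssim\lambda_j^nb_j^2\qquad\text{and}\qquad\int_{A_{r_j}}F(du_j)=o\big(\lambda_j^nb_j^2\big)\,.
\end{equation}
Set $\tau_j:=r_j^{n/2}b_j\to0$, and for $z\in A_1$ define
\[
\Phi_j(z):=\frac{r_j}{\lambda_j}\big(U_j(r_jz)-P\big)\,,\qquad w_j(z):=\frac{r_j}{\lambda_j\tau_j}\big(v_j(r_jz)-c_j\big)\,,
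\]
where $c_j$ is the mean value of $v_j$ on $A_{r_j}$. Since $U_j(r_jz)=\sigma\big(\frac{\lambda_j}{r_j}\iota(z)\big)$ and $\lambda_j/r_j\to0$, the conformal immersions $\Phi_j$ converge smoothly to $\Phi:=d\sigma(0)\circ\iota$, which takes values in $T_P\Sn$. Both integrals in \eqref{goodannulus} are invariant under dilations of the domain, and $n$-homogeneous under dilations of the target. Hence,
\[
\int_{A_1}|dw_j|^2\lesssim1\,,\qquad\int_{A_1}F_0(d\Phi_j+\tau_jdw_j)=o(\tau_j^2)\,,
\]
the second integral being taken with respect to $\exp(h^j(r_j\,\cdot))$.

Let us examine these metrics. For $k<n/2$, the bound $\lambda_j^k\|h^j_k\|\leq\varepsilon_j$ and \eqref{epsneck} imply that
\[
\frac{r_j^k\|h^j_k\|}{\tau_j}\lesssim\Big(\frac{\lambda_j}{r_j}\Big)^{\frac n2-k}\ell_j^{1/2}\leq\lambda_j^{1/2}\ell_j^{1/2}\longrightarrow0\,.
\]
For the remainder in \eqref{normalform} we have, for large $j$,
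\[
\frac{r_j^{n/2+1}}{\tau_j}=\frac{r_j}{b_j}\leq\lambda_j^{1/4}\ell_j^{1/2}\longrightarrow0\,.
\]
We may therefore assume that $h^j(r_j\,\cdot)/\tau_j\to H$ uniformly in $A_1$, where $H\in\mathcal Z_{n/2}$ and $\|H\|=1$. We may also assume that $w_j\rightharpoonup w$ in $W^{1,2}(A_1)$.

Write $w=d\Phi(V)+\langle w,P\rangle P$. Lemma \ref{linearization} gives $\D V=H$ in $A_1$. All derivatives of $V$ of order $\frac n2+1$ are then conformal Killing fields on the connected set $A_1$, so $V$ is a polynomial. Its homogeneous part of degree $\frac n2+1$ is mapped by $\D$ to $H$. This is impossible for a nonzero element of $\mathcal Z_{n/2}$.
\end{proof}

\subsection{Analysis at the scale of the manifold}

\begin{proof}[\bf Proof of Theorem \ref{thmB}]
By Lemmata \ref{step1} and \ref{step2}, $\varepsilon_j^2\lesssim\lambda_j^n$. Recalling \eqref{smalldeficit} and \eqref{hardyj}, we have
\begin{equation}\label{outer}
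\delta(u_j)=o(\lambda_j^n)\,,\qquad\int_M|dv_j|^n\lesssim\lambda_j^n\,,\qquad\int_{B_1\setminus B_{1/2}}|v_j|^2\lesssim\lambda_j^2\,.
\end{equation}
By Poincaré's inequality, $v_j/\lambda_j$ is bounded in $W^{1,n}(M;\R^{n+1})$. We may assume that $u_j\to P$ a.e., and that $p_j$ converges to a frame $p$ at a point $a\in M$. Let $\Pi_P$ be the orthogonal projection of $\R^{n+1}$ onto $T_P\Sn$, and set
\[
f_j:=\frac1{\lambda_j}\,d\sigma(0)^{-1}\Pi_Pu_j\colon M\to\R^n\,.
\]
By \eqref{bubble} and \eqref{outer}, along a subsequence,
\begin{equation}\label{limitf}
f_j\rightharpoonup f:=(\chi\iota)\circ\psi_p^{-1}+w\quad\text{in }W^{1,n}_{\loc}(M\setminus\{a\})\,,\qquad\text{where }w\in W^{1,n}(M;\R^n)\,,
\end{equation}
the first summand being extended by zero. Since $|d\iota|\sim|x|^{-2}$ does not belong to $L^n(B_1)$, the map $f$ is not constant.

We claim that $F(df)=0$ a.e. The projection $\Pi_P$ does not increase norms, and its restriction to $T_y\Sn$ has determinant $\langle y,P\rangle$. Hence,
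\begin{equation}\label{projected}
F(df_j)\lesssim\lambda_j^{-n}F(du_j)+\big(1-\langle u_j,P\rangle\big)\lambda_j^{-n}e(du_j)\,.
\end{equation}
Let $G$ be a compact subset of a coordinate ball in $M\setminus\{a\}$, on which $u_j\to P$ uniformly. Since $\lambda_j^{-n}e(du_j)$ is bounded in $L^1(G)$, \eqref{outer} and \eqref{projected} give $\int_GF(df_j)\to0$. In coordinates, $1_GF$ is a nonnegative Carathéodory integrand with growth of order $n$, and it is polyconvex, hence quasiconvex, in the gradient variable. Integrals of this kind are sequentially weakly lower semicontinuous in $W^{1,n}$ \cite{AF}. Thus $\int_GF(df)=0$, and the claim follows from Egorov's theorem.

Next, we show that $\sigma\circ f$ has finite energy near $a$. In $B_1$ we have
\[
|d(\sigma\circ f)|\lesssim\frac{|df|}{1+|f|^2}\lesssim\frac{|x|^{-2}}{1+|\iota+w|^2}+|dw|\,.
\]
Where $|w|\leq\frac1{2|x|}$, the last fraction is at most $4$. Elsewhere, it is at most $|x|^{-2}\leq4|w|^2$. Therefore
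\[
|d(\sigma\circ f)|\lesssim1+|w|^2+|dw|\,,
\]
which belongs to $L^n(B_1)$ by \eqref{limitf} and the Sobolev embedding.

Since points are removable for $W^{1,n}$, it follows that $\sigma\circ f\in W^{1,n}(M;\Sn)$. This map is nonconstant and has zero deficit, so by Theorem \ref{liouville} it is a conformal covering. As $\Sn$ is simply connected, it is a conformal diffeomorphism. This contradicts the assumption that $M$ is not conformally round, and the proof is complete.
\end{proof}

\appendix

\section{A normal form for the conformal class}\label{app:charts}

The following is an elementary substitute for the conformal normal coordinates of \cite{LP}.

\begin{lemma}\label{charts}
After multiplying $g$ by a large constant, there exist charts $\psi_p\colon B_3\to M$, depending smoothly on the oriented orthonormal frame $p$, with the following properties.
\begin{itemize}
\item[$(i)$] $\psi_p(0)$ is the base point $a$ of $p$, and $d\psi_p(0)$ maps the standard basis to $p$.
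\item[$(ii)$] $\psi_p^*g$ is conformal to $\exp(h)$, where $h$ is trace-free and satisfies \eqref{normalform} uniformly in $p$, with $h_k\in\mathcal Z_k$.
\item[$(iii)$] The norms $\|h_k\|$ depend only on $a$. If $n\geq4$, then $\|h_2\|\sim|\mathrm{Weyl}(a)|$.
\end{itemize}
\end{lemma}

\begin{proof}
In any chart we define $h$ by $\exp(h)=(\det g)^{-1/n}g$, so that $h$ is trace-free. We start from the normal coordinates determined by $p$, in which $h=\mathcal O(|x|^2)$. If $V$ is a homogeneous polynomial field of degree $k+1\geq3$, composing the chart with $x\mapsto x+V(x)$ changes $h$ by $\D V+\mathcal O(|x|^{k+1})$. Since $\D$ is injective on such fields, exactly one choice of $V$ brings the Taylor term of degree $k$ of $h$ into $\mathcal Z_k$, and this $V$ depends linearly on that term.

We perform this step successively for $k=2,\dots,\lfloor n/2\rfloor$. The resulting charts depend smoothly on $p$, and by compactness they are defined on a ball of fixed radius. The construction commutes with dilations, so this radius can be made larger than $3$ by scaling $g$. It also commutes with rotations of the frame, so $\|h_k\|$ depends only on $a$.

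Let $n\geq4$. The Weyl tensor of $\exp(h)$ at the origin is a linear function of $h_2$, and equals that of $g$. Hence $|\mathrm{Weyl}(a)|\lesssim\|h_2\|$. Conversely, the quadratic term of $g$ in normal coordinates is $-\frac13R_{ikjl}x^kx^l$. The Schouten tensor $S$ contributes to it a multiple of
\[
|x|^2S+\langle Sx,x\rangle I-x\otimes Sx-Sx\otimes x\,,
\]
whose trace-free part is $\D\big(\frac12|x|^2Sx-\langle Sx,x\rangle x\big)$. Thus $h_2$ is a linear function of $\mathrm{Weyl}(a)$ alone.
\end{proof}

\section{Elementary inequalities}\label{app:ineq}

\begin{lemma}
For all $A,B\in\R^{L\times n}$,
\begin{equation}\label{convex}
e(A+B)\geq e(A)+De(A):B+c\big(|A|^{n-2}|B|^2+|B|^n\big)\,,
\end{equation}
where $c=c(n)>0$. If $A\neq0$, then
\begin{gather}
F_0(A)\sim|A|^{n-4}\big|(A^tA)^\circ\big|^2\,,\label{amgm}\\
\big|(A^tA+A^tB+B^tA)^\circ\big|\lesssim|A|^{2-\frac n2}F_0(A+B)^{\frac12}+|B|^2\,.\label{pointwise}
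\end{gather}
For all $A\in\R^{n\times n}$,
\begin{equation}\label{gradF}
|DF(A)|^2\lesssim|A|^{n-2}F(A)\,.
\end{equation}
\end{lemma}

\begin{proof}
The inequality \eqref{convex} follows from Taylor's formula, since $D^2e(A)[B,B]\gtrsim|A|^{n-2}|B|^2$ and $\int_0^1(1-t)|A+tB|^{n-2}dt\gtrsim(|A|+|B|)^{n-2}$.

For \eqref{amgm} we normalize $|A|^2=n$. The eigenvalues $t_i\geq0$ of $A^tA$ then have sum $n$, and $F_0(A)=1-\prod_i\sqrt{t_i}$. On this simplex the product attains its maximum only at $(1,\dots,1)$, and the maximum is nondegenerate. Hence $F_0(A)\sim\sum_i(t_i-1)^2$.

If $|B|\geq\frac12|A|$, the left hand side of \eqref{pointwise} is at most $C|B|^2$. Otherwise $|A+B|\sim|A|$, and \eqref{pointwise} follows from \eqref{amgm} applied to $A+B$.

For \eqref{gradF} we may assume that $|A|=1$. Since $F$ is nonnegative and of class $C^2$, for a small dimensional constant $t>0$ we have $0\leq F\big(A-tDF(A)\big)\leq F(A)-\frac t2|DF(A)|^2$.
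\end{proof}

\begin{lemma}
For every $\lambda\in(0,\frac12]$ and $v\in W^{1,2}(B_1)$,
\begin{equation}\label{hardy}
\int_{B_1\setminus B_\lambda}\lambda^{n-2}|x|^{2-2n}|v|^2\lesssim\int_{B_1}\rho_\lambda^{n-2}|dv|^2+\lambda^{-n}\int_{B_\lambda}|v|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $n\geq3$, an integration by parts and Young's inequality give, for $\varphi\in W^{1,2}(\lambda,1)$,
\[
\int_\lambda^1r^{1-n}\varphi^2\,dr\lesssim\lambda^{2-n}\varphi(\lambda)^2+\int_\lambda^1r^{3-n}(\varphi')^2\,dr\,,
\]
the boundary term at $r=1$ having the favourable sign. We apply this along rays, multiply by $\lambda^{n-2}$, and note that $\rho_\lambda\sim\lambda|x|^{-2}$ outside $B_\lambda$. The remaining term $\lambda^{1-n}\int_{\partial B_\lambda}|v|^2$ is bounded by the right hand side of \eqref{hardy}, by the trace inequality in $B_\lambda$, where $\rho_\lambda\sim\lambda^{-1}$.
\end{proof}

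\end{document}
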